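\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Area bounds for four minimal spheres]{A short proof of the area bounds for four minimal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang--Zhou proved that a three-sphere of positive Ricci curvature contains four embedded minimal two-spheres, as S.-T. Yau predicted in 1982. Talipov showed that, if the scalar curvature is at least \(\Lambda_0>0\), the \(i\)-th sphere can be chosen with area at most \(12\pi(i+1)/\Lambda_0\). We deduce this from the min--max theorem and Hamilton's theorem by elementary arguments. In particular, we replace the Karpukhin--Nadirashvili--Penskoi--Polterovich theorem by one test map found by linear algebra, and we differentiate the widths along the Ricci flow without perturbing it.
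\end{abstract}

\maketitle

\section{Introduction}

S.-T. Yau's problem list of 1982 contains the following prediction.

\begin{conjecture}[{\cite[Problem~89]{Y}}]
Every Riemannian three-sphere contains at least four embedded minimal two-spheres.
\end{conjecture}

The first sphere was constructed by Simon--Smith \cite{SS}; see also Colding--De Lellis \cite{CD}. A second was found by White \cite{W} in positive Ricci curvature, and by Haslhofer--Ketover \cite{HK} for bumpy metrics. Wang--Zhou \cite{WZ} obtained all four under either hypothesis. Our purpose is to simplify the proof of the following refinement of their result.

\begin{theorem}[Talipov \cite{T}]
\label{thm:main}
If a metric \(g_0\) on \(S^3\) has \(\Ric_{g_0}>0\) and \(R_{g_0}\ge\Lambda_0>0\), then it admits distinct embedded minimal two-spheres \(\Sigma_1,\ldots,\Sigma_4\) with
\[
\area_{g_0}(\Sigma_i)\le\frac{12\pi(i+1)}{\Lambda_0},\qquad i=1,\ldots,4.
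\]
\end{theorem}

We keep the plan of \cite{T}, which for \(i=1\) is due to Marques--Neves \cite{MN}: bound the speed at which the \(i\)-th width decreases under Ricci flow. We quote the same min--max theorem, and the same theorem of Hamilton \cite{H}. The two remaining steps get new proofs that use only textbook tools.

The first step is the formula for the derivative of the width. In \cite{T}, following Marques--Neves--Song \cite{MNS} and Ambrozio--Montezuma \cite{AM}, it is proved for generic paths of metrics, using White's bumpy metric theorem, Sard--Smale transversality and Sharp's compactness theorem. The Ricci flow is then approximated by such paths. We show that the formula holds almost everywhere along \emph{every} smooth path, by adapting the usual proof of the Morse--Sard theorem \cite{Mo}.

The second step, where the main saving lies, is the inequality
\begin{equation}
\label{eq:index}
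\int_{S^2}V\,dA\le8\pi\operatorname{index}(-\Delta-V).
\end{equation}
In \cite{T} it is deduced, for \(V>0\), from the bound \(\lambda_k\cdot\area\le8\pi k\) of Karpukhin--Nadirashvili--Penskoi--Polterovich \cite{KNPP}. That bound rests on the existence theory for maximizing metrics and on the structure of harmonic maps into spheres. We prove \eqref{eq:index} directly. As in Hersch \cite{He} and Yang--Yau \cite{YY}, the test functions come from a holomorphic map to \(S^2\). We multiply this map by a weight that makes the orthogonality conditions quadratic in its coefficients, and we solve these conditions by counting dimensions over the quaternions. Taking \(V\equiv\lambda_k\) in \eqref{eq:index} recovers the bound of \cite{KNPP} for every \(k\).

For other estimates of the index by \(\int V\), see Grigor'yan--Nadirashvili--Sire \cite{GNS} and Caniato \cite{C}. Caniato also argues directly with holomorphic maps, in every genus, but his inequality does not give the constant in \eqref{eq:index} when the index is at least two.

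\subsection*{Applications.}
For \(a>b>c>d>0\), let \(E(a,b,c,d)\subset\mathbb R^4\) be the ellipsoid with these semi-axes along the coordinate axes. Its four sections by coordinate hyperplanes are minimal spheres, called \emph{planar}. Yau \cite{Y1} asked whether there are others, and Haslhofer--Ketover \cite{HK} found one when \(a\) is large. At the end of the paper we observe that the following improvement needs no Ricci flow at all.

\begin{theorem}[Talipov \cite{T}]
\label{thm:ellipsoid}
Given \(b>c>d>0\), there are at least three non-planar embedded minimal two-spheres in \(E(a,b,c,d)\) for all large \(a\).
\end{theorem}

\section{Main result}

We begin with what we need from min--max theory. Let \(\mathcal X\) be the space of embedded two-spheres in \(S^3\), with the smooth topology. Let \(\mathcal S\) be obtained by adding the set \(\partial\mathcal S\) of spheres collapsed to one-dimensional graphs. By Hatcher's theorem, \(\mathcal S/\partial\mathcal S\) has the homotopy type of \(\mathbb{RP}^4\); see \cite[Section~2]{HK}. Let \(\alpha\) generate \(H^1(\mathcal S,\partial\mathcal S;\mathbb Z_2)\). For \(i=1,\ldots,4\), the Simon--Smith width is
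\[
L_i(g)=\inf_\Phi\,\sup_x\,\area_g(\Phi(x)),
\]
where \(\Phi\) runs over the continuous maps from finite cubical pairs to \((\mathcal S,\partial\mathcal S)\) with \(\Phi^*\alpha^i\ne0\). This class of maps does not depend on the metric, so for a constant \(C>0\),
\begin{equation}
\label{eq:monotone}
g\le Cg'\quad\Longrightarrow\quad L_i(g)\le CL_i(g').
\end{equation}

\begin{theorem}[Min--max theorem \cite{SS,MN1,WZ}]
\label{thm:minmax}
Let \(g\) be a metric of positive Ricci curvature on \(S^3\).
\begin{enumerate}
\item[(a)] Each \(L_i(g)\) is the area of an embedded minimal two-sphere of index at most \(i\).
\item[(b)] There are distinct embedded minimal two-spheres \(\Sigma_1,\ldots,\Sigma_4\) satisfying \(\area_g(\Sigma_i)\le L_i(g)\).
\end{enumerate}
\end{theorem}

Part (a) combines the Simon--Smith theorem and the Marques--Neves index bound, as stated in \cite[Theorem~2.1]{HK}, with Frankel's theorem and the multiplicity-one theorem \cite[Theorem~B]{WZ}. Part (b) adds the Lusternik--Schnirelmann argument of \cite[Section~8]{WZ}, which handles equal widths. Both parts are also the starting point of \cite{T}.

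\begin{remark}
The results combined in (a) come from different constructions. They give \(L_i(g)=m\area_g(\Sigma)=\area_g(\Sigma')\), with \(m\in\mathbb N\) and \(\operatorname{index}(\Sigma)\le i\), and they are compatible for a standard reason. For generic \(g\), distinct minimal spheres have rationally independent areas \cite[Section~8]{MN2}, so \(\Sigma=\Sigma'\). Statement (a) then passes to all metrics with \(\Ric>0\) by \eqref{eq:monotone} and smooth compactness \cite{CS,Sh}. Generic metrics and compactness theorems play no role outside Theorem~\ref{thm:minmax}.
\end{remark}

By (b), Theorem~\ref{thm:main} reduces to an estimate for the widths.

\begin{theorem}[\cite{T}]
\label{thm:width}
Under the hypotheses of Theorem~\ref{thm:main}, we have \(L_i(g_0)\le12\pi(i+1)/\Lambda_0\) for \(i=1,\ldots,4\).
\end{theorem}

The first two lemmas compute the derivative of a width. We start in finite dimensions.

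\begin{lemma}
\label{lem:sard}
Let \(F(t,y)\) be a smooth function on an open subset of \(\mathbb R\times\mathbb R^n\), and let \(W\) be a function on an open interval. Let \(Z\) be the set of points \((t,y)\) at which \(W'(t)\) exists and
\[
F=W(t),\qquad \partial_yF=0,\qquad \partial_tF\ne W'(t).
\]
Then the projection of \(Z\) to the \(t\)-axis has measure zero.
\end{lemma}

\begin{proof}
We use induction on \(n\). Let \(Z_\infty\) consist of the points of \(Z\) where \(\partial_y^\beta F=0\) for every multi-index \(\beta\ne0\). If \(n=0\), then \(Z_\infty=Z\).

Each point of \(Z\setminus Z_\infty\) lies on one of the hypersurfaces
\[
\{\partial_y^\beta F=0,\ \partial_{y_j}\partial_y^\beta F\ne0\},\qquad\beta\ne0.
\]
Such a hypersurface is a countable union of smooth graphs \(y_j=\psi(t,\hat y)\), where \(\hat y\in\mathbb R^{n-1}\) denotes the other coordinates of \(y\). Let \(\hat F(t,\hat y)\) be the restriction of \(F\) to one graph. At points of \(Z\), the chain rule gives \(\partial_{\hat y}\hat F=0\) and \(\partial_t\hat F=\partial_tF\). By induction, \(Z\setminus Z_\infty\) projects to a null set.

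Now fix \((t,y)\in Z_\infty\). For \((s,x)\in Z\) tending to \((t,y)\), Taylor's theorem gives
\begin{align*}
W(s)-W(t)&=\bigl(F(s,x)-F(t,x)\bigr)+\bigl(F(t,x)-F(t,y)\bigr)\\
&=\bigl(\partial_tF(t,y)+o(1)\bigr)(s-t)+O(|x-y|^{n+2}).
\end{align*}
Since \(W'(t)\ne\partial_tF(t,y)\), there is \(\ell\in\mathbb N\) such that
\begin{equation}
\label{eq:holder}
|s-t|\le|x-y|^{n+1}
\end{equation}
for all \((s,x)\in Z\) within distance \(1/\ell\) of \((t,y)\). Sort the points of \(Z_\infty\) by \(\ell\), and cut each class into countably many pieces of diameter less than \(1/\ell\). Then \eqref{eq:holder} holds for any two points of a piece. A piece splits into \(O(\delta^{-n})\) parts on which \(y\) varies by at most \(\delta\), and hence \(t\) by at most \(\delta^{n+1}\). Its projection therefore has outer measure \(O(\delta)\), and we let \(\delta\to0\).
\end{proof}

\begin{lemma}
\label{lem:derivative}
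Let \(g(t)\) be a smooth path of metrics on \(S^3\), defined on an open interval \(I\). For each \(t\), choose any embedded minimal two-sphere \(\Gamma_t\) of \(g(t)\). If \(W(t)=\area_{g(t)}(\Gamma_t)\) is locally Lipschitz, then for almost every \(t\),
\begin{equation}
\label{eq:derivative}
W'(t)=\frac12\int_{\Gamma_t}\tr_{\Gamma_t}(\partial_tg)\,dA_{g(t)}.
\end{equation}
\end{lemma}

\begin{proof}
We use the Lyapunov--Schmidt reduction. Fix \(\tau\in I\). For small \(u\in C^{2,1/2}(\Gamma_\tau)\), let \(H(t,u)\in C^{0,1/2}(\Gamma_\tau)\) be the \(g(t)\)-mean curvature of the \(g(\tau)\)-normal graph of \(u\). The map \(H\) is smooth, and \(\partial_uH(\tau,0)\) is the Jacobi operator \(J\), which is Fredholm. Let \(\Pi\) be a bounded projection onto the range of \(J\). By the implicit function theorem, the solutions of \(\Pi H=0\) near \((\tau,0)\) form a smooth family \(u(t,y)\), with \(y\in\ker J\cong\mathbb R^n\). Let \(F(t,y)\) be the \(g(t)\)-area of the graph of \(u(t,y)\).

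If \((t,\Gamma_t)\) lies in a small open neighborhood \(\mathcal U_\tau\subset I\times\mathcal X\) of \((\tau,\Gamma_\tau)\), then \(\Gamma_t\) is the graph of some \(u(t,y)\). At this point \(F=W(t)\). Because \(\Gamma_t\) is minimal, \(\partial_yF=0\) there, and \(\partial_tF\) is the right side of \eqref{eq:derivative}. As \(W\) is differentiable almost everywhere, Lemma~\ref{lem:sard} gives \eqref{eq:derivative} for almost every \(t\) with \((t,\Gamma_t)\in\mathcal U_\tau\). Finally, \(I\times\mathcal X\) is second countable, so countably many of the sets \(\mathcal U_\tau\) cover all the pairs \((t,\Gamma_t)\).
\end{proof}

The next two lemmas prove \eqref{eq:index}. When \(H_1\) is the standard inner product, the first says that the joint rank-two numerical range of \(H_2,\ldots,H_k\) is nonempty. Li--Poon \cite{LP} prove this in dimension \(k^2\); we need dimension \(k+1\). The map \(\mu\) below has the form of a hyperk\"ahler moment map, which explains the appearance of quaternions.

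\begin{lemma}
\label{lem:algebra}
For any Hermitian forms \(H_1,\ldots,H_k\) on \(\mathbb C^{k+1}\), there are vectors \(p,r\), not both zero, such that
\[
H_j(p,p)=H_j(r,r)\quad\text{and}\quad H_j(p,r)=0,\qquad j=1,\ldots,k.
\]
\end{lemma}

\begin{proof}
Regard each \(H_j\) as a matrix, and a pair \((p,r)\) as a complex \((k+1)\times2\) matrix \(X\). Let \(\mu_j(X)\) be the trace-free part of the \(2\times2\) matrix \(X^*H_jX\), and put \(\mu=(\mu_1,\ldots,\mu_k)\). We use Hilbert--Schmidt norms. Choose \(X\) minimizing \(|\mu|\) on the unit sphere, and put \(m=|\mu(X)|\). We must show that \(m=0\).

The quaternions
\[
\mathbb H=\left\{\begin{pmatrix}v&w\\-\bar w&\bar v\end{pmatrix}:v,w\in\mathbb C\right\}\supset SU(2)
\]
form a real subalgebra of codimension four in the complex \(2\times2\) matrices. The conditions
\[
X^*H_jY\in\mathbb H,\qquad j=1,\ldots,k,
\]
are thus \(4k\) real linear equations for a \((k+1)\times2\) matrix \(Y\), which has \(4k+4\) real coordinates. Fix a solution with \(|Y|=1\). For \(q\in SU(2)\), the matrix \(X^*H_jYq\) is a quaternion, so its sum with its adjoint is a multiple of the identity. Hence there is no cross term in
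\[
\mu_j(X+\varepsilon Yq)=\mu_j(X)+\varepsilon^2q^*\mu_j(Y)q,\qquad\varepsilon\in\mathbb R.
\]

For the Haar probability measure on \(SU(2)\), the mean of \(q\) is zero, and so is the mean of \(q^*Bq\) for every trace-free \(B\). Using the homogeneity of \(\mu\) and then Cauchy--Schwarz, we get
\begin{align*}
m^2+\varepsilon^4|\mu(Y)|^2&=\int|\mu(X+\varepsilon Yq)|^2\,dq\\
&\ge m^2\int|X+\varepsilon Yq|^4\,dq\ \ge\ m^2(1+\varepsilon^2)^2.
\end{align*}
So \(2m^2\le\varepsilon^2|\mu(Y)|^2\) for all \(\varepsilon\ne0\), and \(m=0\).
\end{proof}

\begin{lemma}
\label{lem:index}
Let \(V\) be a smooth real function on a Riemannian two-sphere. If \(-\Delta-V\) has \(k\) negative eigenvalues, counted with multiplicity, then \(\int V\,dA\le8\pi k\).
\end{lemma}

\begin{proof}
The form \(\int(|\nabla f|^2-Vf^2)\,dA\) is unchanged if we change the metric conformally and keep the measure \(V\,dA\) fixed. So we may work on \(\mathbb C\cup\{\infty\}\) with the round metric \(4(1+|z|^2)^{-2}|dz|^2\), for which \(\Delta\log(1+|z|^2)=1\). Let \(V_0=\frac1{4\pi}\int V\,dA\), solve \(2\Delta u=V_0-V\), and set \(\omega=e^u(1+|z|^2)^{-k}\). Then
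\begin{equation}
\label{eq:weight}
2\Delta\log\omega=V_0-V-2k\qquad\text{on }\mathbb C.
\end{equation}

If \(p,r\) are complex polynomials of degree at most \(k\), then \(\omega\bar pr\) extends smoothly over \(\infty\). Let \(\phi_1,\ldots,\phi_k\) be real eigenfunctions spanning the negative eigenspaces. Apply Lemma~\ref{lem:algebra} to the forms
\[
H_j(p,r)=\int\phi_j\,\omega\,\bar pr\,dA.
\]
We obtain \(p,r\), say with \(p\ne0\), such that all three components of
\[
f=\omega\,\bigl(|p|^2-|r|^2,\ 2\bar pr\bigr):S^2\to\mathbb R\times\mathbb C=\mathbb R^3
\]
are orthogonal to every \(\phi_j\). Therefore \(\int(|\nabla f|^2-V|f|^2)\,dA\ge0\).

The function \(\rho=|f|=\omega(|p|^2+|r|^2)\) is smooth on \(S^2\). Away from \(\infty\) and the zeros of \(p\), we have \(f=\rho N\), where
\[
N=\frac{(1-|\zeta|^2,\ 2\zeta)}{1+|\zeta|^2},\qquad\zeta=\frac rp.
\]
Since \(\zeta\) is holomorphic, \(|\nabla N|^2=2\Delta\log(1+|\zeta|^2)\). Indeed, this identity is conformally invariant, and in the flat metric both sides equal \(8|\zeta'|^2(1+|\zeta|^2)^{-2}\). As \(\log|p|^2\) is harmonic, \eqref{eq:weight} gives
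\[
|\nabla N|^2=2\Delta\log(\rho/\omega)=2\Delta\log\rho+V+2k-V_0.
\]
Also \(|\nabla f|^2=|\nabla\rho|^2+\rho^2|\nabla N|^2\), because \(|N|=1\). Thus, outside a finite set,
\[
|\nabla f|^2-V|f|^2=2\rho\Delta\rho-|\nabla\rho|^2+(2k-V_0)\rho^2.
\]
Both sides are smooth on \(S^2\), and integration by parts yields
\[
0\le-3\int|\nabla\rho|^2\,dA+(2k-V_0)\int\rho^2\,dA.
\]
Since \(\rho\not\equiv0\), we conclude that \(V_0\le2k\).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:width} and~\ref{thm:main}]
Let \(g(t)\), \(0\le t<T\), be the maximal solution of \(\partial_tg=-2\Ric\) with \(g(0)=g_0\). Hamilton \cite{H} proved that \(\Ric_{g(t)}>0\), that the volume tends to zero as \(t\to T\), and that the metrics rescaled to unit volume converge smoothly to a round metric. Moreover,
\[
\partial_tR=\Delta R+2|\Ric|^2\ge\Delta R+\tfrac23R^2.
\]
The solution of \(x'=\frac23x^2\) with \(x(0)=\Lambda_0\) blows up at time \(3/(2\Lambda_0)\), so \(T\le3/(2\Lambda_0)\) by the maximum principle.

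Put \(W(t)=L_i(g(t))\). On each compact time interval we have \(g(s)\le e^{C|s-t|}g(t)\) for some \(C\). So \eqref{eq:monotone} shows that \(W\) is locally Lipschitz. With Hamilton's theorem, it also shows that \(W(t)\to0\) as \(t\to T\).

For each \(t\), Theorem~\ref{thm:minmax}(a) provides a minimal sphere \(\Gamma_t\) of area \(W(t)\) and index at most \(i\). Write \(\nu\), \(A\) and \(K\) for its unit normal, second fundamental form and Gauss curvature. Its Jacobi operator is \(-\Delta-V\), where \(V=\Ric(\nu,\nu)+|A|^2\), and the Gauss equation reads
\begin{equation}
\label{eq:gauss}
\tr_{\Gamma_t}\Ric=2K+V.
\end{equation}
By Lemma~\ref{lem:derivative}, Gauss--Bonnet and Lemma~\ref{lem:index},
\[
W'(t)=-\int_{\Gamma_t}(2K+V)\,dA\ge-8\pi-8\pi i
\]
for almost every \(t\). Integrating over \((0,T)\), we find
\[
L_i(g_0)=W(0)\le8\pi(i+1)T\le\frac{12\pi(i+1)}{\Lambda_0}.
\]
This is Theorem~\ref{thm:width}, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:minmax}(b).
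\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}]
A weaker width bound suffices here. By \eqref{eq:gauss}, \(R\le2K+2V\) along any minimal sphere. If \(\Ric>0\) and \(R\ge\Lambda_0>0\), we integrate this over the sphere of Theorem~\ref{thm:minmax}(a), and Lemma~\ref{lem:index} gives
\[
L_i\le8\pi(2i+1)/\Lambda_0.
\]

The rest is the argument of \cite{T}. Write the ellipsoid as \(\{\langle Mx,x\rangle=1\}\), with \(M=\operatorname{diag}(a^{-2},b^{-2},c^{-2},d^{-2})\). Its second fundamental form is the restriction of \(M/|Mx|\), and \(|Mx|\le1/d\). All principal curvatures are thus positive. Two of them are at least \(d/b^2\), since \(M\ge b^{-2}\) on the hyperplane \(\{x_1=0\}\). Hence \(\Ric>0\) and \(R\ge2d^2/b^4\), so the four spheres of Theorem~\ref{thm:minmax}(b) have areas bounded independently of \(a\).

Three of the planar spheres project onto filled ellipses of area at least \(\pi ad\), so their areas tend to infinity with \(a\). For large \(a\), at most one of our four spheres can therefore be planar.
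\end{proof}

\end{document}
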